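\documentclass[10pt]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Weak solutions for the compressible non-Newtonian Stokes system with viscosities of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions to the compressible Stokes system with a monotone viscous stress, for all initial densities of finite energy. The shear and the bulk viscosity may grow arbitrarily fast and at unrelated rates. This removes the growth hypothesis from the theorem of Pokorn\'y and Szlenk. A Newtonian part of the stress is not needed, and when it is present, the pressure may be non-monotone. For a monotone stress $\mu(|\D u|)\D u$ and the pressure $\varrho^\gamma$, $\gamma>1$, the result is optimal: the problem is solvable for all data if and only if $\mu(z)z$ is unbounded. The proof rests on a maximal estimate which uses the sign of the pressure, and on a truncated div-curl inequality at suitably chosen levels.
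\end{abstract}

\section{Introduction}

We are interested in slow flows of a barotropic compressible fluid whose viscosity depends on the rate of strain. When inertia is neglected and no external force acts, the density $\varrho$ and the velocity $u$ obey
\begin{equation}\label{main}
\varrho_t+\ddiv(\varrho u)=0,\qquad -\ddiv S+\nabla p(\varrho)=0,
\end{equation}
where $p$ is the pressure and $S$ is the viscous stress. We work on the torus $\T=\mathbb R^d/\mathbb Z^d$, $d\ge2$, with the conditions $\varrho_{|t=0}=\varrho_0$ and $\int_{\T}u\dd x=0$. The basic example of a constitutive law is
\begin{equation}\label{law}
S=\mu(|\D u|)\D u+\lambda(|\ddiv u|)\ddiv u\,\I,\qquad \D u=\tfrac12(\nabla u+\nabla^Tu),
\end{equation}
where $g(z)=\mu(z)z$ and $h(z)=\lambda(z)z$ are nonnegative and nondecreasing on $(0,\infty)$.

Pokorn\'y and Szlenk \cite{PS} solved \eqref{main}--\eqref{law} for $p=\varrho^\gamma$, $\gamma\ge1$, and $\varrho_0\in L^\infty$, assuming that
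\begin{gather}
\mu=\mu_0+2\mu_1,\qquad \mu_1>0\ \text{constant},\qquad \mu_0(z)z\ \text{nonnegative and nondecreasing},\label{newt}\\
\mu_0(z),\ \lambda(z)\le C/z.\label{bdd}
\end{gather}
Their solution has $\varrho,\ddiv u\in L^\infty(0,T;L^q)$ for all $q<\infty$, with bounds which deteriorate as $T\to\infty$. Condition \eqref{bdd} makes the stress a bounded perturbation of the Newtonian one. It gives a $BMO$ bound for the effective viscous flux, on which their proof is based. It excludes every power law $\mu\sim|\D u|^{r-2}$ with $r\neq2$, and our aim is to dispense with it.

For the system with inertia, weak solutions were obtained by Mamontov \cite{Mam} for exponentially growing viscosity and linear pressure, by Basari\'c \cite{Bas} for linear pressure and more general stresses, and by Feireisl, Liao and M\'alek \cite{FLM} for a bulk viscosity which keeps $\ddiv u$ bounded. For other laws there is a theory of dissipative solutions, see \cite{AFN,AF}. Non-monotone pressures were treated for linear stresses in \cite{BJ,Sz}. The limit $r\to\infty$ of power laws, including the multidimensional Stokes case, is studied in \cite{BBS}.

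The works closest to ours in method use the local energy balance to transport the defect of the pressure. This idea is due to Zhikov and Pastukhova \cite{ZP} and, independently, to Bresch and Burtea \cite{BB}, who solved \eqref{main} for linear anisotropic stresses and $p=\varrho^\gamma$. Burtea and Szlenk \cite{BS} applied it to steady flows with power growth. As explained in \cite{BS}, the argument of \cite{ZP} for unsteady nonlinear flows has a gap, because the velocity may oscillate in time. Without growth conditions we meet a second obstacle: the energy estimate no longer puts the work of the pressure, $p(\varrho)\ddiv u$, in $L^1$.

\subsection{Main results and structure of the paper}

By a \emph{graph} we mean a maximal monotone set $\A\subset\mathbb R^{d\times d}_{\rm sym}\times\mathbb R^{d\times d}_{\rm sym}$ containing $(0,0)$. The constitutive law reads $(\D u,S)\in\A$. Let $S^\circ$ be the traceless part of $S$. We use the following conditions, in which $(D,S)$ and $(D',S')$ range over $\A$:
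\begin{itemize}
\item[(A1)] $S:D/(|S|+|D|)\to\infty$ as $|S|+|D|\to\infty$;
\item[(A2)] $|S^\circ||D'|+|S||\tr D'|\le C_0(1+S:D+S':D')$;
\item[(A3)] $|\tr D|^r\le C(1+S:D)$ for some $r>1$.
\end{itemize}
Condition (A2) does not limit the growth of the stress, and it holds for every law \eqref{law}. We will also meet its stronger form
\begin{itemize}
\item[(A2$^*$)] $|S||D'|\le C(1+S:D+S':D')$.
\end{itemize}
All four conditions hold if $S:D\ge c|D|^r-C$ and $|S|\le C(1+|D|^{r-1})$ for some $1<r<\infty$.

The pressure $p\colon[0,\infty)\to[0,\infty)$ is continuous, and for some $c_0>0$
\begin{equation}\label{P0}
c_0z\le p(z)\le C(z+P(z))\quad\text{for large }z,\qquad\text{where}\quad P(z)=z\int_1^z\frac{p(s)}{s^2}\dd s.
\end{equation}
This is true whenever $p(z)$ is comparable to $z^\gamma$, $\gamma\ge1$, for large $z$. Moreover, we assume one of the following:
\begin{itemize}
\item[(P1)] $p\in C^2(0,\infty)$ and $p'>0$;
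\item[(P2)] $p$ is locally Lipschitz in $(0,\infty)$, and $(S-S'):(D-D')\ge\kappa|\tr(D-D')|^2$ on $\A$ for some $\kappa>0$.
\end{itemize}

Let $\mathcal F$ be the space of continuous functions on $[0,\infty)$ which are constant for large arguments. Let $\mathcal B$ consist of those $b\in\mathcal F\cap C^1(0,\infty)$ for which $zb'(z)\to0$ as $z\to0$. A triple $(\varrho,u,S)$ is a \emph{weak solution} in $Q_T=(0,T)\times\T$ if
\begin{itemize}
\item $0\le\varrho\in C([0,T];L^1)$, $\varrho(0)=\varrho_0$, the total mass is constant, and $P(\varrho)\in L^\infty(0,T;L^1)$;
\item $u,\ \D u,\ S,\ S:\D u\in L^1(Q_T)$, $u$ has zero mean, and $(\D u,S)\in\A$ a.e.;
\item in the sense of distributions, $\ddiv S=\nabla p(\varrho)$ and
\begin{equation}\label{ren}
\partial_tb(\varrho)+\ddiv(b(\varrho)u)+(\varrho b'(\varrho)-b(\varrho))\ddiv u=0\qquad\text{for all }b\in\mathcal B.
\end{equation}
\end{itemize}

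\begin{thm}\label{th1}
Assume (A1)--(A3), \eqref{P0}, and (P1) or (P2). Then for any $T>0$ and any $\varrho_0\ge0$ with $P(\varrho_0)\in L^1(\T)$, system \eqref{main} has a weak solution. Every weak solution satisfies
\begin{equation}\label{energy}
\int_{\T}P(\varrho(t))\dd x+\int_0^t\!\!\int_{\T}S:\D u\dd x\dd s=\int_{\T}P(\varrho_0)\dd x,\qquad 0\le t\le T.
\end{equation}
If $\varrho u\in L^1(Q_T)$, it also satisfies $\varrho_t+\ddiv(\varrho u)=0$ in the sense of distributions.
\end{thm}

The flux $\varrho u$ is always integrable under (A2$^*$), by Lemma \ref{comm} below. By the Korn and Sobolev inequalities, it is also integrable if $S:D\ge c|D|^r-C$, $p(z)\ge cz^\gamma-C$ and $\frac1\gamma+\frac1r<1+\frac1d$.

Under (A2$^*$) we can drop (A3), so that no power appears in the assumptions on the stress.

\begin{thm}\label{th2}
Assume (A1), (A2$^*$) and $p=\varrho^\gamma$ with $\gamma>1$. Then for any $T>0$ and $0\le\varrho_0\in L^\gamma(\T)$, system \eqref{main} has a weak solution. It satisfies $\varrho u\in L^1(Q_T)$, the continuity equation in the sense of distributions, and \eqref{energy} with ``$\le$''.
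\end{thm}

We identify the law \eqref{law} with the subdifferential of $D\mapsto\int_0^{|D|}g+\int_0^{|\tr D|}h$. This gives the usual meaning to yield stresses and to other jumps of $g$ and $h$.

\begin{cor}\label{cor}
Consider the law \eqref{law}. Weak solutions exist for all data of finite energy in each of the following cases:
\begin{itemize}
\item[(a)] \eqref{newt} holds, with no upper bound on $\mu_0$ or $\lambda$, and $p$ is any locally Lipschitz function satisfying \eqref{P0};
\item[(b)] $g$ is unbounded, $g(z)+h(z)\ge z^\epsilon$ for large $z$ and some $\epsilon>0$, and $p=\varrho^\gamma$ with $\gamma\ge1$;
\item[(c)] $g$ is unbounded, $\lambda\le C\mu$, and $p=\varrho^\gamma$ with $\gamma>1$.
\end{itemize}
If $\lambda\le C\mu$ and $g$ is bounded, then there are smooth positive data for which no weak solution exists.
\end{cor}
\begin{proof}
We have $S:D=g(|D|)|D|+h(|\tr D|)|\tr D|$ and $|S^\circ|\le g(|D|)$. By monotonicity, $g(a)b\le g(a)a+g(b)b$, and likewise for $h$. This gives (A2), and (A2$^*$) if $h\le Cg$. With a large fixed $b$ it also gives (A1) when $g$ is unbounded. Condition (A3) is clear in cases (a) and (b), and (P2) holds in case (a). Hence Theorems \ref{th1} and \ref{th2} apply.

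If $g$ and $h$ are bounded, then so is $S$, and the momentum equation gives
\[
\int_{\T}\int_{\T}|p(\varrho(t,x))-p(\varrho(t,y))|^2\dd x\dd y\le C(g,h)\qquad\text{for a.e. }t.
\]
By Fatou's lemma the same bound holds for $\varrho_0$, and it fails for suitable smooth data.
\end{proof}

Finally, in the class of \cite{PS} the estimates can be made uniform in time, and they do not require bounded data.

\begin{thm}\label{th3}
Let $S-2\mu_1D$ be bounded on $\A$ for some $\mu_1>0$, and let $p=\varrho^\gamma$, $\gamma\ge1$. Then every weak solution satisfies, for all $2\le q<\infty$ and a.e. $t$,
\[
\|\nabla u\|_{L^2(Q_T)}\le C,\qquad
\|\varrho^\gamma(t)\|_{L^q}+\|\ddiv u(t)\|_{L^q}\le C\Big(q+\min\Big\{\frac1t,\|\varrho_0^\gamma\|_{L^q}\Big\}\Big),
\]
where $C$ depends only on $d,\gamma,\A$ and the initial energy. The linear growth in $q$ cannot be improved in the class of data of finite energy.
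\end{thm}

Section \ref{apriori} contains the estimates which follow from the momentum equation, together with the proofs of \eqref{energy} and of Theorem \ref{th3}. In Section \ref{approx} we solve an approximate system. In Section \ref{compact} we pass to the limit. There we compare a solution with its own translates in space rather than with its weak limit, so no compactness of the velocity in time is needed.

\subsection{Preliminaries}

We write $\int$ and $\iint$ for integrals over $\T$ and $Q_T$, and $\|\cdot\|_1$ for the corresponding $L^1$ norms. The mean of $f$ over a cube $Q$ is $\{f\}_Q$, and $\{f\}$ is its mean over the torus. We put $T_k(z)=\min\{z,k\}$. Convolutions act in $x$ only, and so does the uncentred maximal operator $M$ over cubes. The periodic heat kernel is denoted by $G_\tau$.

Second derivatives of a vector field $w$ are linear combinations of first derivatives of $\D w$. If $\{w\}=0$, the formula $w=-\int_0^\infty G_\tau*\Delta w\dd\tau$ therefore gives
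\begin{equation}\label{repr}
w=K*\D w,\qquad |K|\le C\Gamma,\qquad \Gamma=\int_0^1\tau^{-1/2}G_\tau\dd\tau\in L^1(\T).
\end{equation}
In particular, $\|w(\cdot+y)-w\|_1\le\|K(\cdot+y)-K\|_1\|\D w\|_1$.

We use Young measures and the standard facts on equi-integrability, see \cite{Ped}. Two of them occur repeatedly. First, if $a_n\rightharpoonup a$ in $L^1$ and a uniformly bounded sequence $f_n$ converges to $f$ in measure, then $f_na_n\rightharpoonup fa$ in $L^1$, and the convergence is strong when $f=0$. Second, a bounded sequence in $L^1$ has a subsequence which becomes equi-integrable after it is set to zero on sets whose measures tend to zero (the biting lemma).

We also need the DiPerna--Lions chain rule \cite{DL} in its version for symmetric gradients \cite{CDP}.

\begin{lem}\label{chain}
Let $u,\D u\in L^1(Q_T)$ and put $\LL f=\partial_tf+\ddiv(fu)-f\ddiv u$. If $f\in L^\infty(Q_T;\mathbb R^l)$ and $\LL f\in L^1(Q_T)$, then $f\in C([0,T];L^1)$ and $\LL\Phi(f)=\nabla\Phi(f)\cdot\LL f$ for every $\Phi\in C^1(\mathbb R^l)$.
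\end{lem}
\begin{proof}
For a radial mollifier $\eta_\varepsilon$,
\[
\LL(\eta_\varepsilon*f)-\eta_\varepsilon*\LL f=\int f(x-z)\nabla\eta_\varepsilon(z)\cdot(u(x)-u(x-z))\dd z+\eta_\varepsilon*(f\ddiv u).
\]
Since $\nabla\eta_\varepsilon(z)$ is parallel to $z$ and $z\cdot(u(x)-u(x-z))=\int_0^1z\cdot\D u(x-sz)z\dd s$, the $L^1$ norm of this expression is at most $C\|f\|_\infty\|\D u\|_1$. It tends to zero for smooth $u$, hence for all $u$. The conclusion follows as in \cite{DL}.
\end{proof}

\section{A priori estimates}\label{apriori}

The pressure is a singular integral of $S$, and such operators do not preserve equi-integrability. The first lemma shows that nothing is lost when the pressure is nonnegative. A similar use of the sign appears in Stein's $L\log L$ theorem \cite{St69} and in Allard's constancy lemma \cite{All}; see \cite{GR} for recent results of this kind.

\begin{lem}\label{press}
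Let $\Pi,S,s\in L^1(\T)$ satisfy $\Pi\ge0$, $\nabla\Pi=\ddiv S$ and $|S|\le s$. Let $1<q<\infty$ and $\Theta(z)=\min\{z,z^q\}$. Then for $k>C(d)\{\Pi\}$,
\[
|\{M(\Pi+s)>k\}|+\frac1k\int_{\{\Pi>k\}}\Pi\dd x\le C(d,q)\int\Theta(s/k)\dd x.
\]
\end{lem}
\begin{proof}
Since $\Delta\Pi=\ddiv\ddiv S$,
\begin{equation}\label{heatP}
G_\tau*\Pi=\{\Pi\}+K_\tau*S,\qquad K_\tau=-\int_\tau^\infty\nabla^2G_\sigma\dd\sigma.
\end{equation}
As $\Pi\ge0$, we have $M\Pi\le C\sup_\tau G_\tau*\Pi\le C\{\Pi\}+CK^*S$, where $K^*S=\sup_\tau|K_\tau*S|$. The operator $K^*$ is bounded in $L^q$, because $K^*S\le CM(\Delta^{-1}\ddiv\ddiv S)$. Moreover, $|\nabla K_\tau(x)|\le C|x|^{-d-1}$ uniformly in $\tau$. By the vector-valued Calder\'on--Zygmund theorem \cite[Chapter II]{St70}, $K^*$ is of weak type $(1,1)$.

Now split $S$ and $s$ according to whether $s>k$ or $s\le k$. Apply the weak $(1,1)$ bounds for $K^*$ and $M$ to the first parts and the $L^q$ bounds to the second parts. This estimates the first term. The Calder\'on--Zygmund decomposition of $\Pi$ at height $k$ gives $\int_{\{\Pi>k\}}\Pi\le2^dk|\{M\Pi>k\}|$, which estimates the second one.
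\end{proof}

The next lemma replaces testing the momentum equation by the velocity. Its proof uses the Whitney construction behind the Lipschitz truncation for symmetric gradients, cf.\ \cite{BC}. The point is that the trace of the stress is paired only with the divergence.

\begin{lem}\label{trunc}
Let $\Sigma\in L^1(\T)$ be symmetric with $\ddiv\Sigma=0$, and let $O\subset\T$ be open with $M|\Sigma|\le k$ on $O^c$. Let $w,\D w\in L^1(\T)$. Suppose that nonnegative integrable functions $\sigma_i,a_i,e$ and a constant $L$ satisfy
\[
|\Sigma^\circ|\le\sigma_1+\sigma_2,\qquad|\D w|\le a_1+a_2,\qquad a_1\le L,\qquad\sigma_1(x)a_1(y)\le e(x)+e(y)
\]
almost everywhere. Then, with $C=C(d)$,
\[
\Big|\int_{O^c}\Sigma:\D w\dd x\Big|\le C\Big(\int_O(e+k|\ddiv w|)\dd x+L\|\sigma_2\|_1+k\|a_2\|_1\Big).
\]
\end{lem}
\begin{proof}
We may assume $O\neq\T$. Take a Whitney covering of $O$ by cubes $B_i$ of side $r_i$, and a partition of unity $\phi_i\in C_c^\infty(B_i)$ with $|\nabla^l\phi_i|\le Cr_i^{-l}$, $l\le2$. We choose it so that fixed dilates $Q_i$ of $B_i$ lie in $O$, have bounded overlap, and contain every $B_j$ which meets $B_i$. For such neighbours $r_j\sim r_i$. A further dilate of $Q_i$ meets $O^c$, so $\{|\Sigma|\}_{Q_i}\le Ck$. Put $s_i=\{|\Sigma^\circ|\}_{Q_i}$ and $d_i=\{|\D w|\}_{Q_i}$. We claim that
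\begin{equation}\label{whit}
\Big|\int_{O^c}\Sigma:\D w\dd x\Big|\le C\sum_is_id_i|Q_i|+Ck\int_O|\ddiv w|\dd x.
\end{equation}
This implies the lemma, since $s_id_i|Q_i|\le\int_{Q_i}(2e+L\sigma_2+Cka_2)$. Both sides of \eqref{whit} are continuous with respect to $\D w\in L^1$, so we may take $w$ smooth.

Write $\Sigma=\Sigma^\circ-\pi\I$. Let $\pi_i=\int\pi\zeta_i$, where $\zeta_i$ is a standard bump function in $B_i$ with unit integral. Then $|\pi_i|\le Ck$. For $\psi\in C_c^\infty(Q_i)$, successive integration in each variable gives $F\in C_c^\infty(Q_i)$ with $\ddiv F=\psi-\zeta_i\int\psi$ and $\|\nabla F\|_\infty\le C(\|\psi\|_\infty+r_i\|\nabla\psi\|_\infty)$. Testing $\ddiv\Sigma=0$ by $F$, we get
\begin{equation}\label{osc}
\Big|\int(\pi-\pi_i)\psi\dd x\Big|\le C(\|\psi\|_\infty+r_i\|\nabla\psi\|_\infty)s_i|Q_i|.
\end{equation}
In particular, $|\pi_j-\pi_i|\le Cs_i$ for neighbours.

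By the Korn--Poincar\'e inequality in $L^1$ \cite{Tem}, there are affine fields $R_i$ with $\D R_i=0$ and $\int_{B_i}|w-R_i|\le Cr_i\int_{B_i}|\D w|$. Comparing them with the corresponding field for $Q_i$, we obtain $|R_j-R_i|+r_i|\nabla(R_j-R_i)|\le Cr_id_i$ in $Q_i$ for neighbours. Put $v=\sum_j\phi_jR_j$ and $\Sigma_i=\Sigma+\pi_i\I$. Testing $\ddiv\Sigma=0$ by $w$, and $\ddiv\Sigma_i=0$ by $\phi_i(w-R_i)$, we find
\begin{align*}
\int_{O^c}\Sigma:\D w&=-\sum_i\int\phi_i\Sigma:\D w\\
&=\sum_i\pi_i\int\phi_i\ddiv w+\sum_i\int\Sigma_i\nabla\phi_i\cdot(v-R_i)+\sum_{i,j}\int\Sigma_i\nabla\phi_i\cdot\phi_j(w-R_j).
\end{align*}
The sums converge absolutely, because $|w-R_j|\le Cr_j\|\nabla w\|_\infty$ in $B_j$.

The first sum is at most $Ck\int_O|\ddiv w|$. In the second sum, $\psi=\nabla\phi_i\otimes(v-R_i)$ satisfies $|\psi|+r_i|\nabla\psi|\le Cd_i$, so by \eqref{osc} the $i$-th term is at most $Cs_id_i|Q_i|$. In the third sum we may replace $\Sigma_i$ by $\Sigma_i-\Sigma_j=(\pi_i-\pi_j)\I$, since $\sum_i\nabla\phi_i=0$ in $O$. The terms with a given $j$ then contribute at most $Cs_jd_j|Q_j|$. This proves \eqref{whit}.
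\end{proof}

Let now $\A$ be a graph satisfying (A2) and at least one of (A1), (A3). Define
\[
\Psi(z)=\sup_{(D,S)\in\A}\Big(\frac{z|\tr D|}{8C_0}-S:D\Big),\qquad z\ge0.
\]
This function is finite, convex and nonnegative, and $\Psi(0)=0$. Hence $\Psi(z)/z$ is nondecreasing. By the definition and (A2),
\begin{equation}\label{young}
k|\tr D|\le8C_0(\Psi(k)+S:D),\qquad\Psi(8|S|)\le1+S:D\qquad\text{on }\A.
\end{equation}

We call a sequence $(u_n,S_n,\Pi_n)$ \emph{admissible} if $u_n,\D u_n,S_n\in L^1(Q_T)$, $S_n$ is symmetric, $\{u_n\}=0$, $\ddiv S_n=\nabla\Pi_n$, the functions $\Pi_n\ge0$ are bounded in $L^\infty(0,T;L^1)$, and there are equi-integrable fields $(\hat D_n,\hat S_n)$ with values in $\A$ such that
\[
\|\D u_n-\hat D_n\|_1+\|S_n-\hat S_n\|_1\to0,\qquad\sup_n\iint\hat S_n:\hat D_n<\infty.
\]
By Lemma \ref{press}, the sequence $\Pi_n$ is then equi-integrable. Put
\[
e_n=1+\hat S_n:\hat D_n,\qquad s_n=|S_n|+|\hat S_n|.
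\]
Replacing $(\hat D_n,\hat S_n)$ by $(0,0)$ on sets of vanishing measure preserves all the above properties. By the biting lemma we may thus assume, after passing to a subsequence, that $e_n$ is equi-integrable as well. We always do so, and we put $\omega(a)=\sup_n\sup_{|E|\le a}\iint_Ee_n$. Then $\omega(a)\to0$ as $a\to0$.

Given indices $n,m$ and a shift $y\in\T$, we abbreviate
\[
[f]=f_n(t,x)-f_m(t,x+y),\qquad|f|_*=|f_n(t,x)|+|f_m(t,x+y)|.
\]

\begin{lem}\label{key}
Consider an admissible sequence and fix $k>0$. Let $0\le\phi\le1$ be measurable in $t$ and Lipschitz in $x$. Let $O\subset Q_T$ be a measurable set with open time sections, outside of which $M(|[\Pi]|+|s|_*)\le2k$. Then
\begin{multline*}
\Big|\iint_{O^c}\phi\big([\hat S]:[\hat D]-[\Pi][\ddiv u]\big)\Big|+k\iint_O|\ddiv u|_*\\
\le C\big(\omega(|O|)+\Psi(k)|O|+k\|\nabla\phi\|_\infty\|[u]\|_1\big)+o(1),
\end{multline*}
where $C=C(d,C_0)$, and $o(1)\to0$ as $n,m\to\infty$ uniformly in $y$, $\phi$ and $O$.
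\end{lem}
\begin{proof}
The bound for the second term follows from \eqref{young}. For a.e. $t$ we apply Lemma \ref{trunc} to $\Sigma=[S]-[\Pi]\I$ and $w=\phi[u]$, with $2\sqrt d\,k$ in place of $k$ and with
\begin{gather*}
\sigma_1=|\hat S^\circ|_*,\qquad\sigma_2=|S-\hat S|_*,\qquad a_1=T_L(|\hat D|_*),\\
a_2=(|\hat D|_*-L)_++|\D u-\hat D|_*+|\nabla\phi||[u]|.
\end{gather*}
By (A2), $\sigma_1(x)a_1(x')\le C(|e|_*(x)+|e|_*(x'))$. We integrate in time and let $L=L(n,m)\to\infty$ so slowly that $L\|\sigma_2\|_1\to0$. Since $\hat D_n$ is equi-integrable, we obtain the assertion with $[S]:[\D u]$ in place of $[\hat S]:[\hat D]$. On $O^c$ these two products differ by at most $2k|\D u-\hat D|_*+T_{2k}(\sigma_2)|\hat D|_*$, which tends to zero in $L^1$ uniformly in $y$.
\end{proof}

We would like to take for $O$ the union of two of the sets
\[
O_n^k=\{M(\Pi_n+s_n)>k\},\qquad|O_n^k|\le C/k.
\]
For this we need $\Psi(k)|O_n^k|$ to be small. As $\Psi$ may be far from doubling, we have to select the levels $k$.

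\begin{lem}\label{levels}
If (A3) holds, there is an unbounded set $\mathcal K\subset(0,\infty)$ such that every admissible sequence satisfies
\[
\lim_{\mathcal K\ni k\to\infty}\ \limsup_{n\to\infty}\ \Psi(k)|O_n^k|=0.
\]
\end{lem}
\begin{proof}
By (A3), $\Psi(z)\le C(1+z^{r/(r-1)})$. Take $q>r/(r-1)$. The positive continuous function $(1+\Psi(z))z^{-q}$ tends to infinity at $0$ and to zero at infinity. Hence the set $\mathcal K$ of those $k$ at which it attains its minimum over $(0,k]$ is unbounded. For $k\in\mathcal K$,
\[
\Psi(k)\Theta(z/k)\le1+\Psi(z)\qquad\text{for all }z\ge0.
\]
For $z\le k$ this follows from the choice of $k$, and for $z\ge k$ from the monotonicity of $\Psi(z)/z$. The function $\Theta$ is Lipschitz and doubling, so Lemma \ref{press} and \eqref{young} give, for every $L$ and large $k\in\mathcal K$,
\[
\limsup_n\Psi(k)|O_n^k|\le C\sup_n\iint\Psi(k)\Theta(|\hat S_n|/k)\le CTL^q\frac{\Psi(k)}{k^q}+C\sup_n\iint_{\{|\hat S_n|>L\}}e_n.
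\]
We let $k\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{prop}\label{en}
Assume (A2), (A3) and \eqref{P0}. Then every weak solution satisfies \eqref{energy}. If $\varrho u\in L^1(Q_T)$, it satisfies the continuity equation in the sense of distributions.
\end{prop}
\begin{proof}
The sequence whose terms are alternately $(u,S,p(\varrho))$ and $(0,0,0)$ is admissible. Let $O^k=\{M(p(\varrho)+2|S|)>k\}$. Lemmas \ref{key} and \ref{levels} with $\phi=1_{(0,t)}$ show that, as $k\to\infty$ in $\mathcal K$,
\begin{equation}\label{tail}
k\iint_{O^k}|\ddiv u|\to0,\qquad\int_0^t\!\!\int T_k(p(\varrho))\ddiv u\to\int_0^t\!\!\int S:\D u.
\end{equation}
The function
\[
P_k(z)=z\int_1^z\frac{T_k(p(s))}{s^2}\dd s
\]
is the sum of a linear function and an element of $\mathcal B$, and $zP_k'-P_k=T_k(p)$. By \eqref{ren} and the conservation of mass, $\int P_k(\varrho(t))-\int P_k(\varrho_0)=-\int_0^t\int T_k(p(\varrho))\ddiv u$. Monotone convergence gives \eqref{energy}.

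Fix a concave $\theta\in C^1$ with $\theta(z)=z$ for $z\le1$ and $\theta(z)=2$ for $z\ge3$. Put $\theta_k(z)=\frac k{c_0}\theta(c_0z/k)$. Then $\theta_k\in\mathcal B$ and $\theta_k(z)\nearrow z$. By \eqref{P0}, for large $k$,
\begin{equation}\label{theta}
|z\theta_k'(z)-\theta_k(z)|\le Ck\,1_{\{p(z)>k\}}.
\end{equation}
We take $b=\theta_k$ in \eqref{ren} and pass to the limit using \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The bound for $\nabla u$ follows from \eqref{energy} and Korn's inequality when $S:D\ge c|D|^2$, as is the case under \eqref{newt}. In general we have $S:D\ge\mu_1|D|^2-C$, and this first bound is understood per unit time interval. Write $\Pi=\varrho^\gamma$. The momentum equation gives
\[
2\mu_1\ddiv u=\Pi-V,\qquad V=\{\Pi\}+\Delta^{-1}\ddiv\ddiv(S-2\mu_1\D u).
\]
The mean $\{\Pi\}$ is bounded by the initial energy. By the Calder\'on--Zygmund theorem, $K_q:=2\sup_t\|V(t)\|_{L^{q+1}}\le Cq$. In particular, $\Pi\in L^2(Q_T)$.

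Let $F_m(z)=z^{\gamma q}$ for $z\le m$, continued by its tangent line. It is again the sum of a linear function and an element of $\mathcal B$. With $f=T_m(\varrho)^{\gamma q}\le\Pi^q$ we have $2f|V|\le f\Pi+(2|V|)^{q+1}$, and hence
\[
4\mu_1\frac{\dd}{\dd t}\int F_m(\varrho)=-2(\gamma q-1)\int f(\Pi-V)\le-(\gamma q-1)\Big(\int f\Pi-K_q^{q+1}\Big).
\]
Thus $\Pi(t_0)\in L^q$ implies $\Pi\in L^{q+1}((t_0,T)\times\T)$. By induction, all powers of $\Pi$ are integrable away from $t=0$, and we can let $m\to\infty$. The function $Y=\|\Pi\|_{L^q}$ then satisfies $Y'\le-Y^2/(16\mu_1)$ wherever $Y\ge2K_q$. Therefore $Y(t)\le\max\{2K_q,\min\{Y(0),16\mu_1/t\}\}$, which gives the estimate.

For the last assertion, take the Bingham law $g(z)=1+2\mu_1z$, $h=0$. On the cell $[-\frac12,\frac12]^d$ put
\[
u=0,\qquad S=\frac{1_{\{|x|<1/4\}}}{\sqrt{d-1}}\Big(\I-\frac{x\otimes x}{|x|^2}\Big),\qquad\varrho^\gamma=1+\sqrt{d-1}\,\ln_+\frac1{4|x|}.
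\]
Then $|S|\le1$ and $\ddiv S=\nabla\varrho^\gamma$. This is a stationary weak solution with $\|\varrho^\gamma\|_{L^q}\ge cq$.
\end{proof}

\section{Existence of approximate solutions}\label{approx}

Let $N\in\mathbb N$. By Minty's theorem, every symmetric $D$ can be written uniquely as $D=\hat D+\hat S/N$ with $(\hat D,\hat S)\in\A$, and the map $D\mapsto\hat S$ is monotone and Lipschitz. Hence $A_N(D)=\hat S+D/N$ is Lipschitz and strongly monotone, $A_N(0)=0$, and
\begin{equation}\label{yos}
A_N(D):D=\hat S:\hat D+\frac1N\big(|\hat S|^2+|D|^2\big).
\end{equation}
In the spirit of \cite{FLM}, we also impose a bound on the divergence. Put
\[
\A_N=\big\{(D,A_N(D)+\vartheta\I):\ |\tr D|\le N,\ \vartheta\in\mathbb R,\ \vartheta\tr D=N|\vartheta|\big\}.
\]
This is the sum of $A_N$ and the normal cone to $\{|\tr D|\le N\}$, so it is a strongly monotone graph. On $\A_N$ we have $S:D\ge|D|^2/N+N|\vartheta|$. Therefore $\A_N$ satisfies (A2) and (A3), with constants depending on $N$.

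Let $J_\varepsilon$ be the convolution with a standard even mollifier. The approximate system reads
\begin{equation}\label{app}
\varrho_t+\ddiv(\varrho J_\varepsilon u)=0,\qquad\ddiv S=\nabla J_\varepsilon p(\varrho),\qquad(\D u,S)\in\A_N,\qquad\{u\}=0.
\end{equation}

\begin{prop}\label{appex}
Let $p$ be locally Lipschitz in $(0,\infty)$ and let $\varrho_0$ be smooth and positive. Then \eqref{app} has a solution with Lipschitz density, and
\[
\|\varrho\|_{L^\infty(Q_T)}+\|u\|_{L^\infty(0,T;H^1)}+\|S\|_{L^\infty(0,T;L^2)}\le C
\]
with $C$ independent of $\varepsilon$.
\end{prop}
\begin{proof}
\textbf{The momentum equation.} Let $\Pi\in L^\infty(Q_T)$. By strong monotonicity and Korn's inequality, there is a unique $u_j$ with zero mean such that
\[
\ddiv(A_N(\D u_j)+\vartheta_j\I)=\nabla\Pi,\qquad\vartheta_j=j(|\ddiv u_j|-N)_+\operatorname{sgn}\ddiv u_j.
\]
Testing by $u_j$ bounds $u_j$ in $L^\infty(0,T;H^1)$ and $\vartheta_j$ in $L^\infty(0,T;L^1)$. The equation then bounds $\vartheta_j$ in $L^\infty(0,T;L^2)$. Let $(u,\vartheta)$ be a weak limit as $j\to\infty$. Clearly $|\ddiv u|\le N$.

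We have $\vartheta_j(\ddiv u_j-a)\ge0$ whenever $|a|\le N$. Hence testing by $u_j-u$ gives $u_j\to u$ in $L^2(0,T;H^1)$. In the limit $\vartheta(\ddiv u\pm N)\ge0$, that is, $\vartheta\ddiv u=N|\vartheta|$. So $S=A_N(\D u)+\vartheta\I$ satisfies $\ddiv S=\nabla\Pi$ and $(\D u,S)\in\A_N$, with bounds depending only on $N$ and $\|\Pi\|_\infty$. By strong monotonicity, two such solutions satisfy
\begin{equation}\label{lip}
\|u_1(t)-u_2(t)\|_{H^1}\le C\|\Pi_1(t)-\Pi_2(t)\|_{L^2}.
\end{equation}

\textbf{The fixed point.} Let $X$ be the set of $v\in L^\infty(0,T;H^1)$ with $|\ddiv v|\le N$ and norm at most $C_1$. For $v\in X$ we solve $\varrho_t+\ddiv(\varrho J_\varepsilon v)=0$ by characteristics. Then
\[
e^{-NT}\min\varrho_0\le\varrho\le e^{NT}\max\varrho_0.
\]
Let $\Phi(v)$ be the velocity corresponding to $\Pi=J_\varepsilon p(\varrho)$. Its norm is bounded independently of $v$, $C_1$ and $\varepsilon$, and we take this bound as $C_1$. For fixed $\varepsilon$, $\nabla\varrho$ is bounded uniformly on $X$, so
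\[
\|\varrho_1(t)-\varrho_2(t)\|_{L^2}\le C(\varepsilon)\int_0^t\|v_1-v_2\|_{H^1}\dd s.
\]
Together with \eqref{lip}, this shows that an iterate of $\Phi\colon X\to X$ is a contraction.
\end{proof}

\section{Compactness}\label{compact}

\subsection{A compactness criterion}\label{crit}

All our limit passages take place in the following setting. The graph $\A$ satisfies (A2) and one of (A1), (A3), and $p$ satisfies \eqref{P0}. The sequence $(u_n,S_n,\Pi_n)$ is admissible, with $\Pi_n=J_np(\varrho_n)$. The densities $0\le\varrho_n\in C([0,T];L^1)$ conserve mass and satisfy \eqref{ren} with the velocity $J_nu_n$. Moreover, $P(\varrho_n)$ is bounded in $L^\infty(0,T;L^1)$ and $\varrho_n(0)\to\varrho_0$ in $L^1$. Finally,
\begin{equation}\label{J}
\text{either }J_n=\mathrm{Id},\qquad\text{or }J_n=J_{\varepsilon_n}\text{ with }\varepsilon_n\to0\text{ and }\sup_n\|\varrho_n\|_\infty<\infty.
\end{equation}

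By \eqref{P0}, $P$ is superlinear. Thus, up to a subsequence, $\varrho_n,u_n,\D u_n,S_n$ converge weakly in $L^1$ to $\varrho,u,\D u,S$, and $\varrho_n$ generates a Young measure $\nu$ with barycentre $\varrho$. The limit $\varrho$ has the same mass as $\varrho_0$. For $f\in\mathcal F$ we denote by $\overline f=\int f\dd\nu$ and $\overline{f\ddiv u}$ the weak limits of $f(\varrho_n)$ and $f(\varrho_n)\ddiv J_nu_n$. One subsequence serves for all $f$, since $\mathcal F$ is separable.

\begin{lem}\label{time}
For $f\in\mathcal F$ and smooth $\eta(x)$, $\phi(t,x)$, we have $\eta*(\phi f(\varrho_n))\to\eta*(\phi\overline f)$ uniformly in $Q_T$. For $b\in\mathcal B$,
\begin{equation}\label{bar}
\partial_t\overline b+\ddiv(\overline bu)+\overline{(zb'-b)\ddiv u}=0,\qquad\overline b(0)=b(\varrho_0).
\end{equation}
\end{lem}
\begin{proof}
For smooth $\psi(x)$, equation \eqref{ren} and \eqref{repr} give $|\frac{\dd}{\dd t}\int b(\varrho_n)\psi|\le C\|\D u_n(t)\|_1$. The right-hand side is equi-integrable in time, so $\int b(\varrho_n)\psi$ converges uniformly on $[0,T]$. The first claim follows, as $\mathcal B$ is uniformly dense in $\mathcal F$. By \eqref{repr}, $J_nu_n$ is approximated in $L^1$ by its mollifications, uniformly in $n$. Hence the first claim gives $b(\varrho_n)J_nu_n\rightharpoonup\overline bu$, and \eqref{bar} follows.
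\end{proof}

\begin{lem}\label{minty}
If $\varrho_n\to\varrho$ in measure, then $(\varrho,u,S)$ is a weak solution, and $\hat S_n:\hat D_n\rightharpoonup S:\D u$ in $L^1(Q_T)$.
\end{lem}
\begin{proof}
By equi-integrability, $\Pi_n\to p(\varrho)$ in $L^1$, which gives the momentum equation. Equation \eqref{bar} becomes \eqref{ren}. By Fatou's lemma, $P(\varrho)\in L^\infty(0,T;L^1)$. Thus $\theta_k(\varrho)\to\varrho$ in $L^\infty(0,T;L^1)$, and $\varrho\in C([0,T];L^1)$ by Lemma \ref{chain}.

To identify the stress, we use Lemma \ref{key} with $y=0$, $\phi=1$ and $O=\{M(|[\Pi]|+|s|_*)>k\}$. We have $|O|\le C/k$. From $|\{Mf>k\}|\le\frac Ck\int(|f|-k/2)_+$, the convergence $\|[\Pi]\|_1\to0$ and \eqref{young}, we get
\[
\Psi(k)|O|\le C\sup_l\iint_{\{8|\hat S_l|>k\}}\frac{\Psi(k)}k|\hat S_l|+o(1)\le C\omega(C/k)+o(1).
\]
Moreover, $\iint_{O^c}[\Pi][\ddiv u]\to0$, because $|[\Pi]|\le k$ on $O^c$. Letting $n,m\to\infty$ and then $k\to\infty$, we conclude that
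\begin{equation}\label{meas}
\iint T_1\big((\hat S_n-\hat S_m):(\hat D_n-\hat D_m)\big)\to0\qquad\text{as }n,m\to\infty.
\end{equation}

Let $\xi$ be the Young measure of a subsequence of $(\hat D_n,\hat S_n)$. It is supported in $\A$ and has barycentre $(\D u,S)$. Let first $m$ and then $n$ tend to infinity in \eqref{meas}. We find that, for a.e. $(t,x)$, the product $(S'-S''):(D'-D'')$ vanishes $\xi\otimes\xi$-almost everywhere. Integrating it, we get $\int S':D'\dd\xi=S:\D u$. This proves the last claim. It also shows that for every $(D_0,S_0)\in\A$,
\[
(S-S_0):(\D u-D_0)=\int(S'-S_0):(D'-D_0)\dd\xi\ge0.
\]
By maximality, $(\D u,S)\in\A$.
\end{proof}

\begin{prop}\label{dens}
Assume in addition (A3), and (P1) or (P2). Then $\varrho_n\to\varrho$ in measure.
\end{prop}
\begin{proof}
Throughout the proof $k\in\mathcal K$ is large, and $\epsilon_k$ denotes quantities which tend to zero as $k\to\infty$ in $\mathcal K$.

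\textbf{Step 1. The limit is renormalized.} We follow the truncation argument of Feireisl \cite{Fei}. Let $W_k=\overline{\theta_k}$, so that $W_k\nearrow\varrho$. In both cases of \eqref{J}, $\{p(\varrho_n)>k\}\subset O_n^k$ up to a null set. By \eqref{bar}, \eqref{theta}, \eqref{young} and Lemma \ref{levels},
\begin{equation}\label{W}
\partial_tW_k+\ddiv(W_ku)=\mathcal R_k,\qquad\|\mathcal R_k\|_1\le\epsilon_k.
\end{equation}
If $b\in\mathcal B\cap C^1([0,\infty))$, Lemma \ref{chain} gives $\LL b(W_k)=b'(W_k)(\mathcal R_k-W_k\ddiv u)$. Letting $k\to\infty$, we see that $(\varrho,u)$ satisfies \eqref{ren} with the initial value $b(\varrho_0)$. For general $b\in\mathcal B$ we use $b(\cdot+\delta)$ and let $\delta\to0$.

\textbf{Step 2. A substitute for the effective flux identity.} Let $\alpha=0$ in case (P1), and let $\alpha\in\mathcal F$ be arbitrary in case (P2). Put $f_k=T_k(p)+\alpha\in\mathcal F$. We claim that
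\begin{equation}\label{cov}
\overline{f_k\ddiv u}-\overline{f_k}\ddiv u\ge-C\big(\overline{\alpha^2}-\overline\alpha^2\big)-\mathcal R_k',\qquad\mathcal R_k'\ge0,\quad\|\mathcal R_k'\|_1\le\epsilon_k.
\end{equation}
We apply Lemma \ref{key} with $m=n$, a smooth $0\le\phi\le1$, and $O=O_n^k\cup(O_n^k-y)$. Let $F_n=J_nf_k(\varrho_n)$. Then $|F_n|\le2k$, and by \eqref{J} we have $[F]=[\Pi]+J_n[\alpha(\varrho)]$ on $O^c$. By monotonicity in case (P1), and by Young's inequality in case (P2),
\[
[\hat S]:[\hat D]+J_n[\alpha(\varrho)]\,[\tr\hat D]\ge-CJ_n\big([\alpha(\varrho)]^2\big).
\]
Hence Lemmas \ref{key} and \ref{levels} give
\[
\iint\phi\Big([F][\ddiv u]+CJ_n\big([\alpha(\varrho)]^2\big)\Big)\ge-\epsilon_k-Ck\|\nabla\phi\|_\infty\|[u]\|_1-o(1),
\]
with $\epsilon_k$ independent of $\phi$ and $y$.

We average over $y$ against an even mollifier $\eta$. The first term on the left becomes
\[
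\iint(\phi+\eta*\phi)F_n\ddiv u_n-\iint\big(\eta*(\phi F_n)+\phi\,\eta*F_n\big)\ddiv u_n.
\]
The operator $J_n$ is symmetric, and its commutator with a smooth function tends to zero in the operator norm on $L^1$. So by Lemma \ref{time} this expression converges, as $n\to\infty$, to
\[
\iint(\phi+\eta*\phi)\overline{f_k\ddiv u}-\iint\big(\eta*(\phi\overline{f_k})+\phi\,\eta*\overline{f_k}\big)\ddiv u.
\]
The term with $\alpha$ is treated in the same way. Now we let $\eta$ shrink to the Dirac mass, keeping $k$ fixed. By \eqref{repr}, the term with $\|[u]\|_1$ disappears, and we obtain
\[
2\iint\phi\Big(\overline{f_k\ddiv u}-\overline{f_k}\ddiv u+C\big(\overline{\alpha^2}-\overline\alpha^2\big)\Big)\ge-\epsilon_k.
\]
Since $0\le\phi\le1$ is arbitrary, \eqref{cov} follows.

\textbf{Step 3. The defect.} Fix $\ell>1$ and let $I=[1/\ell,\ell]$. In case (P2) we choose
\[
\alpha(z)=z-p(z)\quad\text{for }z\le2\ell,\qquad\alpha(z)=2\ell-(2\ell+1-z)_+\,p(z)\quad\text{for }z\ge2\ell.
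\]
In both cases, for large $k$, the restriction of $f_k$ to $(0,2\ell]$ does not depend on $k$, is of class $C^2$ and has positive derivative. Moreover, $f_k\ge f_k(2\ell)$ on $[2\ell,\infty)$. The function $b_k(z)=-z\int_z^\infty f_k(s)s^{-2}\dd s$ belongs to $\mathcal B$ and satisfies $zb_k'-b_k=f_k$. For $a\in I$ put
\[
H_k(z,a)=b_k(z)-b_k(a)-b_k'(a)(z-a)=z\int_a^z\frac{f_k(s)-f_k(a)}{s^2}\dd s.
\]
This quantity is positive for $z\ne a$ and nondecreasing in $k$. We claim that
\begin{equation}\label{breg}
|f_k(z)-f_k(a)-f_k'(a)(z-a)|+|\alpha(z)-\alpha(a)|^2\le C(\ell)H_k(z,a),\qquad z\ge0,\ a\in I.
\end{equation}
For $\frac1{2\ell}\le z\le2\ell$ we have $H_k\ge c|z-a|^2$, and the left-hand side is at most $C|z-a|^2$. For $z\le\frac1{2\ell}$ we have $H_k\ge c$, and the left-hand side is bounded.

Let $z\ge2\ell$. Then the left-hand side is at most $C(z+T_k(p(z)))$. Since $f_k(s)-f_k(a)\ge c(1+T_k(p(s)))$ for $s\ge\frac32\ell$, we have $H_k\ge c(z+P_k(z))$. It remains to note that
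\[
T_k(p(z))\le C(z+P_k(z))\qquad\text{for }z\ge1,
\]
uniformly in $k$. Indeed, up to the first point $z_k\ge1$ with $p(z_k)=k$ this is \eqref{P0}. Beyond that point the left-hand side is at most $p(z_k)$, while the right-hand side increases. This proves \eqref{breg}.

Let $E_k=\overline{b_k}-b_k(\varrho)$. This function is bounded and vanishes at $t=0$. By \eqref{bar} and Step 1,
\[
\LL E_k=-E_k\ddiv u-\big(\overline{f_k\ddiv u}-\overline{f_k}\ddiv u\big)-\big(\overline{f_k}-f_k(\varrho)\big)\ddiv u\in L^1(Q_T).
\]
On $\{\varrho\in I\}$ we have $E_k=\int H_k(z,\varrho)\dd\nu(z)\ge0$. Integrating \eqref{breg} with respect to $\nu$ and using \eqref{cov}, we obtain
\begin{equation}\label{gron}
\LL E_k\le C(\ell)(1+|\ddiv u|)E_k+\mathcal R_k'\qquad\text{a.e. on }\{\varrho\in I\}.
\end{equation}
On this set $E_k$ increases to a limit $E\in[0,\infty]$. The limit is positive exactly at the points of
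\[
\mathcal O=\{(t,x):\ \nu_{t,x}\text{ is not a Dirac mass}\}.
\]

\textbf{Step 4. The set $\mathcal O$ carries no mass.} Let $\chi\in C_c^1(0,\infty)$, $0\le\chi\le1$, and choose $\ell$ so that $\operatorname{supp}\chi\subset I$. We apply Lemma \ref{chain} to $W_j\chi(\varrho)\tanh(E_k/\delta)$, where $j\in\mathcal K$ and $\delta>0$. Using \eqref{W}, \eqref{gron} and $\LL\chi(\varrho)=-\varrho\chi'(\varrho)\ddiv u$, we get
\begin{multline*}
\frac1T\iint W_j\chi(\varrho)\tanh\frac{E_k}\delta\le\|\mathcal R_j\|_1+\|W_j\|_\infty\iint|\varrho\chi'(\varrho)||\ddiv u|\\
+\|W_j\|_\infty\iint\Big(C(\ell)\chi(\varrho)(1+|\ddiv u|)\frac{E_k/\delta}{\cosh^2(E_k/\delta)}+\frac{\mathcal R_k'}\delta\Big).
\end{multline*}
We let $k\to\infty$ and then $\delta\to0$. The function $s/\cosh^2s$ is bounded and vanishes at $0$ and at $\infty$, so the last line tends to zero. Therefore
\[
\frac1T\iint_{\mathcal O}W_j\chi(\varrho)\le\|\mathcal R_j\|_1+\|W_j\|_\infty\|\ddiv u\|_1\sup_z|z\chi'(z)|.
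\]
Next we let $\chi\nearrow1$ on $(0,\infty)$ in such a way that $\sup|z\chi'|\to0$, and finally $j\to\infty$. This gives $\iint_{\mathcal O}\varrho=0$. Since $\nu$ is the Dirac mass at $0$ wherever $\varrho=0$, we conclude that $|\mathcal O|=0$.
\end{proof}

\subsection{Limit passage with $\varepsilon\to0$}

Let the assumptions of Theorem \ref{th1} hold. We truncate $\varrho_0$ at the levels $1/N$ and $N$ and mollify it at a sufficiently small scale. This gives smooth positive $\varrho_{0,N}\to\varrho_0$ in $L^1$ with $\sup_N\int P(\varrho_{0,N})<\infty$.

Fix $N$. By Proposition \ref{appex}, the solutions of \eqref{app} with the datum $\varrho_{0,N}$ and $\varepsilon=\varepsilon_n\to0$ fit the setting of Section \ref{crit} for the graph $\A_N$, with $(\hat D_n,\hat S_n)=(\D u_n,S_n)$. Conditions (A3) and (P2) hold for $\A_N$. Proposition \ref{dens} and Lemma \ref{minty} thus give a weak solution $(\varrho_N,u_N,S_N)$ of \eqref{main} with the graph $\A_N$.

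\subsection{Limit passage with $N\to\infty$}\label{Nlim}

Write $\D u_N=\hat D_N+\hat S_N/N$ and $S_N=\hat S_N+\D u_N/N+\vartheta_N\I$, with $(\hat D_N,\hat S_N)\in\A$. By Proposition \ref{en} and \eqref{yos},
\[
\sup_t\int P(\varrho_N)+\iint\Big(\hat S_N:\hat D_N+\frac1N|\hat S_N|^2+\frac1N|\D u_N|^2+N|\vartheta_N|\Big)\le C.
\]
Hence $\D u_N-\hat D_N$ and $S_N-\hat S_N$ tend to zero in $L^1$. By (A1), $(\hat D_N,\hat S_N)$ is equi-integrable. By \eqref{P0}, $p(\varrho_N)$ is bounded in $L^\infty(0,T;L^1)$. We are again in the setting of Section \ref{crit}, now with the graph $\A$ and $J_N=\mathrm{Id}$. Proposition \ref{dens}, Lemma \ref{minty} and Proposition \ref{en} complete the proof of Theorem \ref{th1}.\qed

\subsection{Limit passage without condition (A3)}

Without (A3) the levels of Lemma \ref{levels} are not available. We work instead with the untruncated energy balance, regularized by the heat flow as in \cite{AT}. In this subsection $f_s=G_s*f$ for $0<s<1$.

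\begin{lem}\label{comm}
Let $0\le Z\in L^\infty(0,T;L^1)$ and $S,\D u,e\in L^1(Q_T)$ satisfy $\nabla Z=\ddiv S$, $\{u\}=0$ and
\begin{equation}\label{cross}
|S(t,x)||\D u(t,y)|\le e(t,x)+e(t,y)\qquad\text{for a.e. }t,x,y.
\end{equation}
Then
\begin{equation}\label{flux}
\iint(Z+|S|)|u|\le C\big(\|Z\|_{L^\infty(0,T;L^1)}\|\D u\|_1+\|e\|_1\big).
\end{equation}
Put $A=\gamma Z\I-(\gamma-1)S$ and $F^s=(Au)_s-A_su_s$. Then $\|F^s\|_1\le Cs^{1/4}\|e\|_1$. Moreover, $\ddiv F^s\to0$ and $S_s:\D u_s\to S:\D u$ in $L^1(Q_T)$ as $s\to0$.
\end{lem}
\begin{proof}
For a field $w$ with zero mean let $\mathcal N(w)=\sup_y\iint|S(t,x+y)||\D w(t,x)|$. For any kernels $K,K'$,
\begin{equation}\label{bil}
\big\||K*S|\,|K'*\D w|\big\|_1\le\|K\|_1\|K'\|_1\,\mathcal N(w).
\end{equation}
By \eqref{cross}, $\mathcal N(u)\le2\|e\|_1$. Products of translates or mollifications of $S$ and $\D u$ are dominated by translates or mollifications of $e$, and so they are equi-integrable. By Vitali's theorem, $S_s:\D u_s\to S:\D u$ in $L^1$, and $\mathcal N(u-u_\delta)\to0$ as $\delta\to0$.

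The kernel in \eqref{heatP} satisfies $\|K_\tau\|_1\le C(1+|\ln\tau|)$. Hence $\Gamma*Z=2\{Z\}+K*S$ for some $K\in L^1$. By \eqref{repr} and \eqref{bil},
\[
\iint(Z+|S|)|w|\le C\big(\|Z\|_{L^\infty(0,T;L^1)}\|\D w\|_1+\mathcal N(w)\big).
\]
This gives \eqref{flux}, and it shows that $Au_\delta\to Au$ in $L^1$.

Let $w$ be smooth in $x$, and let $F^s[w]=(Aw)_s-A_sw_s$. Differentiating $G_{s-\tau}*(A_\tau w_\tau)$ in $\tau$, we get
\[
F^s[w]^i=2\int_0^sG_{s-\tau}*\big(\partial_lA^{ij}_\tau\,\partial_lw^j_\tau\big)\dd\tau,
\]
with summation over repeated indices. Since $\nabla Z=\ddiv S$, the field $\nabla A_\tau$ is the convolution of $S$ with a kernel of $L^1$ norm at most $C\tau^{-1/2}$. The fields
\[
\nabla w_\tau,\qquad\nabla(w_\tau-w_s)=-\int_\tau^s\nabla\Delta w_\sigma\dd\sigma,\qquad\nabla^2w_s
\]
are convolutions of $\D w$ with kernels of norms at most $C(1+|\ln\tau|)$, $C\ln(s/\tau)$ and $Cs^{-1/2}$, respectively. Thus \eqref{bil} gives $\|F^s[w]\|_1\le Cs^{1/4}\mathcal N(w)$.

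Next, $\ddiv A=\nabla Z$, so $\partial_i\partial_lA^{ij}$ is symmetric in $l$ and $j$. Therefore
\[
\partial_i\big(\partial_lA^{ij}_\tau\,\partial_lw^j_\tau\big)=\partial_i\Big(\partial_lA^{ij}_\tau\big(\partial_l(w_\tau-w_s)^j+(\D w_s)_{lj}\big)\Big)+O\big(|\nabla A_\tau||\nabla^2w_s|\big),
\]
and consequently
\[
\|\ddiv F^s[w]\|_1\le C\mathcal N(w)\int_0^s\Big(\frac{1+\ln(s/\tau)}{\sqrt{s-\tau}}+\frac1{\sqrt s}\Big)\frac{\dd\tau}{\sqrt\tau}\le C\mathcal N(w).
\]
By approximation, both bounds hold for $w=u$ and for $w=u-u_\delta$.

For fixed $\delta$, Friedrichs' lemma gives $\ddiv F^s[u_\delta]\to0$ in $L^1(\T)$ for a.e. $t$. The norm is dominated by $C(\delta)\|A(t)\|_1\|\D u(t)\|_1$, which is integrable in time by \eqref{cross}. Hence $\limsup_{s\to0}\|\ddiv F^s\|_1\le C\mathcal N(u-u_\delta)$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The graph of the map $A_N$ satisfies (A1)--(A3). Let $(\varrho_N,u_N,S_N)$ be the corresponding solution from Theorem \ref{th1} with the datum $\varrho_0$, and put $Z_N=\varrho_N^\gamma$. As in Section \ref{Nlim}, this sequence fits the setting of Section \ref{crit} for the graph $\A$. In particular, $Z_N\rightharpoonup Z=\int z^\gamma\dd\nu$ in $L^1$, and $\nabla Z=\ddiv S$.

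By \eqref{yos} and the inequality
\[
|A_N(D)||D'|\le|\hat S||\hat D'|+\frac1N\big(|\hat S||\hat S'|+|D||D'|\big),
\]
condition (A2$^*$) holds for $A_N$ uniformly in $N$. So the approximate solutions satisfy \eqref{cross} with $\|e\|_1\le C$. The limit satisfies \eqref{cross} as well, as we see by integrating (A2$^*$) with respect to the Young measure of $(\hat D_N,\hat S_N)$ at two points.

For any triple $(Z,u,S)$ as in Lemma \ref{comm}, define
\begin{align*}
\Lambda&=\partial_tZ+\ddiv(Au)+(\gamma-1)S:\D u,\\
\Lambda^s&=\partial_tZ_s+\ddiv(Z_su_s)+(\gamma-1)Z_s\ddiv u_s.
\end{align*}
We regard them as distributions on $[0,T)\times\T$ which include the initial values $\varrho_0^\gamma$ and $(\varrho_0^\gamma)_s$. The momentum equation gives $Z_s\ddiv u_s=S_s:\D u_s-\ddiv((S_s-Z_s\I)u_s)$. Hence
\begin{equation}\label{ident}
\Lambda^s=G_s*\Lambda-\ddiv F^s-(\gamma-1)\big((S:\D u)_s-S_s:\D u_s\big).
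\end{equation}

For fixed $N$, the functions $\nabla u_N$, $S_N$ and $Z_N$ belong to $L^2(Q_T)$. We may therefore take $b(z)=z^\gamma$ in \eqref{ren} and multiply the momentum equation by $u_N$. This gives $\Lambda_N=0$. The last bracket in \eqref{ident} is nonnegative for the approximate solutions: it is one half of an average of $(S_N(y)-S_N(y')):(\D u_N(y)-\D u_N(y'))$. Thus for test functions $\phi\ge0$,
\begin{equation}\label{sub}
\langle\Lambda_N^s,\phi\rangle\le Cs^{1/4}\|\nabla\phi\|_\infty.
\end{equation}
For fixed $s$, the functions $(Z_N)_s$ are uniformly bounded. They converge to $Z_s$ in $L^1$, by Lemma \ref{time} and the equi-integrability of $Z_N$. So \eqref{sub} holds for the limit triple too.

For the limit triple, \eqref{ident} and Lemma \ref{comm} show that $r_s:=\Lambda^s-G_s*\Lambda\to0$ in $L^1(Q_T)$. Letting $s\to0$ in \eqref{sub}, we get $\Lambda\le0$. But then $G_s*\Lambda\le0$, that is,
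\[
\partial_tZ_s+u_s\cdot\nabla Z_s+\gamma Z_s\ddiv u_s\le r_s.
\]
We now take the power $1/\gamma$, as in \cite{ZP,BB}. The function $Z_s$ is smooth in $x$, and the singular part of $\partial_tZ_s$ is nonpositive. So we may apply the chain rule with the increasing function $\beta(z)=(z+\delta)^{1/\gamma}$. Since $|\gamma z\beta'-\beta|\le\delta^{1/\gamma}$, we obtain for a.e. $t$
\[
\int\beta(Z_s(t))\le\int\beta((\varrho_0^\gamma)_s)+\delta^{1/\gamma}\|\ddiv u\|_1+\delta^{1/\gamma-1}\|r_s\|_1.
\]
Letting $s\to0$ and then $\delta\to0$, we get $\int Z(t)^{1/\gamma}\le\int\varrho_0=\int\varrho(t)$. By Jensen's inequality, $Z^{1/\gamma}\ge\varrho$, with equality only where $\nu$ is a Dirac mass. Hence $\varrho_N\to\varrho$ in measure, and the limit is a weak solution by Lemma \ref{minty}.

The energy inequality follows from the same lemma, \eqref{yos} and Fatou's lemma, first for a.e. $t$ and then for all $t$ by the continuity of $\varrho$. Finally, \eqref{flux} gives $\iint_{\{\varrho_N>m\}}\varrho_N|u_N|\le Cm^{1-\gamma}$. So $\varrho_Nu_N\rightharpoonup\varrho u$ in $L^1$, and the continuity equation passes to the limit.
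\end{proof}

\begin{rem}
Several questions remain open. For the law \eqref{law} with $p=\varrho^\gamma$ and unbounded $g$, we do not cover the case in which $g+h$ has no power lower bound and, in addition, either $\gamma=1$ or (A2$^*$) fails. When (A2$^*$) fails and $\gamma$ is small, we do not know whether $\varrho u$ is integrable. The continuity equation then holds in the form \eqref{ren}, together with the conservation of mass. In Theorem \ref{th3}, the bound for $\|\nabla u\|_{L^2(Q_T)}$ is independent of $T$ when $S:D\ge c|D|^2$, in particular in the class of \cite{PS}; otherwise it holds on each time interval of unit length. The bounds for $\varrho^\gamma$ and $\ddiv u$ are always independent of $T$. We make no claim about uniqueness.
\end{rem}

\end{document}
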